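\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathfrak{N}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\den}{den}

\title[Schanuel's theorem via denominators]{Schanuel's theorem for multiples of an algebraic number, via denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frei and Widmer answered a question of Loher and Masser by counting asymptotically the points $\alpha\in k^n$ with $H(\theta\alpha)\leq X$, for a number field $k$ and a nonzero algebraic number $\theta$. We give a short proof of their theorem, with the same explicit constant and the same error term. The points are sorted by their denominators, and the only asymptotic formula we quote is the classical one for the number of ideals of bounded norm.

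We also derive their sharp upper bound for the leading constant from H\"older's inequality, and we show that the counting argument applies to more general heights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a number field of degree $d$, and let $H(\cdot)$ be the absolute multiplicative Weil height on $\overline{\Q}^n$, where $n\geq 1$. By Schanuel's theorem \cite{Schanuel}, the number of points of $k^n$ of height at most $X$ is asymptotic to $S_k(n)X^{d(n+1)}$, with the constant recalled in \eqref{eq:S} below. Given a nonzero algebraic number $\theta$, one can study more generally the number $N(\theta k^n,X)$ of $\alpha\in k^n$ with $H(\theta\alpha)\leq X$.

For $n=1$, upper bounds independent of $\theta$ were found by Evertse \cite{Evertse}, by Schmidt \cite{Schmidt}, and by Loher and Masser \cite{LM}, who asked for an asymptotic formula. The answer, for all $n$, is the main result of Frei and Widmer \cite[Theorems 1 and 4]{FW}. It is Theorem \ref{thm:main} below, and our purpose is to give a simpler proof of it.

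The proof in \cite{FW} works in homogeneous coordinates and builds on \cite{MV} and \cite{Widmer}. One splits the points according to ideal classes, cuts out a fundamental domain for the units, parameterizes its boundary by Lipschitz maps, and counts lattice points by means of successive minima, after M\"obius inversions in both $k$ and $k(\theta)$. This gives a general theorem \cite[Theorem 5]{FW}, whose constant is then made explicit by a further long computation. Peyre \cite{Peyre} had treated general heights without error term, and Ange \cite{Ange} treated heights with Hermitian norms at the Archimedean places. More recent variants of Schanuel's argument deal with local conditions (Phillips \cite{Phillips}), with heights composed with a morphism (Olechnowicz \cite{Olechnowicz}), and with adelic metrics (Siu \cite[Theorem 3.29]{Siu}).

To state the result we need some notation. Let $r$ and $s$ be the numbers of real and complex places of $k$. With the usual symbols $h_k$, $R_k$, $w_k$, $\Delta_k$, $\zeta_k$ for the class number, regulator, number of roots of unity, discriminant and zeta function,
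\begin{equation}\label{eq:S}
S_k(n)=\frac{h_kR_k}{w_k\zeta_k(n+1)}\left(\frac{2^r(2\pi)^s}{\sqrt{|\Delta_k|}}\right)^{n+1}(n+1)^{r+s-1}.
\end{equation}
Put $K:=k(\theta)$ and $e:=[K:k]$. The letters $v$ and $w$ denote places of $k$ and $K$. Their absolute values extend the standard ones on $\Q$, and $d_v$, $d_w$ are the local degrees over $\Q$, so that $\sum_{w\mid v}d_w=ed_v$. We write $\|\cdot\|_v$ for the maximum norm over $k_v$. For $v\mid\infty$, let $V_v$ be the Lebesgue volume of the set of $(z_0,z)\in k_v\times k_v^n$ with
\[
\prod_{w\mid v}\max\{|z_0|_v,|\theta|_w\|z\|_v\}^{d_w/e}<1,
\]
and set $V:=(2^r\pi^s)^{-(n+1)}\prod_{v\mid\infty}V_v$.

Choose a nonzero $\gamma\in\O_k$ with $\gamma\theta\in\O_K$, and put $\D:=\gamma\theta\O_K$ and $D:=\D\cap\O_k$. Let $\N$ and $\N_K$ be the absolute norms in $k$ and $K$, and let $\mu$ be the M\"obius function on ideals of $\O_k$. For such an ideal $B$ we define
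\[
u(B):=\N_K(\D+B\O_K)^{1/e},\qquad
\rho(B):=\frac{1}{\N B}\prod_{P\mid B}\frac{\N P^{n+1}-\N P}{\N P^{n+1}-1},
\]
where $P$ runs over prime ideals. In this notation the constant of Frei and Widmer is
\begin{equation}\label{eq:g}
g_k(\theta,n):=\frac{V}{\N(\gamma\O_k)^n}\sum_{B\mid D}u(B)^{n+1}\sum_{A\mid B^{-1}D}\mu(A)\rho(AB).
\end{equation}
Finally, let $\fL(X):=\log(X+1)$ if $(n,d)=(1,1)$, and $\fL(X):=1$ in all other cases.

\begin{theorem}[Frei and Widmer]\label{thm:main}
For $X\geq 1$ we have
\[
N(\theta k^n,X)=g_k(\theta,n)S_k(n)X^{d(n+1)}+O\big(X^{d(n+1)-1}\fL(X)\big),
\]
with an implied constant depending only on $k$, $\theta$ and $n$.
\end{theorem}

We prove this for every choice of $\gamma$, so it follows that \eqref{eq:g} is independent of $\gamma$. Schanuel's theorem is not assumed; it comes out as the case $\theta=1$.

Let us describe the idea. We stay in affine space. There the finite part of $H(\theta\alpha)$ depends only on the denominator ideal of $\alpha$, and the logarithm of the Archimedean part is a \emph{globally} Lipschitz function. The points whose denominator divides $Q$ form a lattice of mesh $O(\N Q^{-1/d})$. So if we replace each of them by the cell around it, and sum over $Q$ \emph{before} integrating, all we have to do is count ideals whose norms have been perturbed by a factor $1+O(\N Q^{-1/d})$. Such a perturbation is absorbed by the error term in the ideal theorem \eqref{eq:ideals} of Dedekind and Weber. Units and ideal classes enter only through that textbook result, which involves no heights. No boundary has to be parameterized, and the constant appears directly in the form \eqref{eq:g}.

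Several ingredients have been used before. Replacing lattice points by cells goes back to Gauss. Barroero \cite{Barroero} sorts $S$-integers by their denominators and applies M\"obius inversion. Our final splitting according to the divisors of $D$ is the affine form of one in \cite[Section 8]{FW}. Integrals of the height over affine space appear in Peyre's constant and in the Fourier-analytic method of Chambert-Loir and Tschinkel \cite{CLT}, who also exploit the bounded derivatives of logarithmic local heights. What seems to be new is the direct reduction, error term included, to the ideal theorem.

The same integrals give a short proof of \cite[Theorem 2]{FW}.

\begin{theorem}[Frei and Widmer]\label{thm:bound}
We have $0<g_k(\theta,n)\leq 1$. The value $1$ is attained exactly when, for each place $v$ of $k$, the numbers $|\theta|_w$ with $w\mid v$ are all equal and lie in $|k_v^*|_v$.
\end{theorem}

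The method is not tied to the height $H(\theta\alpha)$. For each $v$, let $F_v:k_v^{n+1}\to[0,\infty)$ vanish only at $0$ and satisfy $F_v(az)=|a|_vF_v(z)$ for $a\in k_v$. Assume that $F_v$ is Lipschitz if $v\mid\infty$, that it is locally constant away from $0$ if $v\nmid\infty$, and that $F_v=\|\cdot\|_v$ for almost all $v$. Then $H_F:=\prod_vF_v^{d_v/d}$ is a height on $\mathbb{P}^n(k)$. Using any Haar measure on $k_v^n$, put
\[
g_v(F):=\int_{k_v^n}F_v(1,x)^{-(n+1)d_v}\,dx\bigg/\int_{k_v^n}\max\{1,\|x\|_v\}^{-(n+1)d_v}\,dx.
\]

\begin{theorem}\label{thm:general}
For $X\geq 1$, the number of $z\in\mathbb{P}^n(k)$ with $H_F(z)\leq X$ is
\[
\Big(\prod_vg_v(F)\Big)S_k(n)X^{d(n+1)}+O\big(X^{d(n+1)-1}\fL(X)\big),
\]
with an implied constant depending only on $k$, $n$ and the $F_v$.
\end{theorem}

This covers the heights defined via extension fields in \cite{FW} whenever their Archimedean factors are norms, as they are in all the examples given there. It does not replace \cite[Theorem 5]{FW}, which needs less regularity and makes the dependence of the error term on the height explicit. We also do not consider the problem with varying $\theta$ in \cite[Theorem 3]{FW}.

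The paper is arranged as follows. Section \ref{sec:heights} expresses the height through the denominator, and Section \ref{sec:prelim} contains two lemmas on lattices and ideals. The counting is done in Section \ref{sec:count}, and the proof of Theorem \ref{thm:main} is complete at the end of Section \ref{sec:main}. The remaining Sections \ref{sec:bound} and \ref{sec:general} prove Theorems \ref{thm:bound} and \ref{thm:general}.

All ideals are nonzero, and they are ideals of $\O_k$ unless we say otherwise. We write $(A,B):=A+B$. We identify $k_\infty:=\prod_{v\mid\infty}k_v=\R^r\times\C^s$ with $\R^d$, embed $k$ diagonally, and denote Euclidean length by $|\cdot|$. Implied constants may depend on $k$, $\theta$, $n$ and on ideals declared to be fixed.

\section{Heights and denominators}\label{sec:heights}
Replacing $\theta$ by $\gamma\theta$ does not change $N(\theta k^n,X)$, nor the condition in Theorem \ref{thm:bound}. It divides $V$ by $\N(\gamma\O_k)^n$, as the substitution $z\mapsto\gamma z$ shows. Hence we assume from now on that $\theta\in\O_K$ and $\gamma=1$.

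For $x\in k_v^n$ put
\[
H_v(x):=\prod_{w\mid v}\max\{1,|\theta|_w\|x\|_v\}^{d_w/e}\geq 1.
\]
By the definition of the height, $H(\theta\alpha)^d=\prod_vH_v(\alpha)$ for $\alpha\in k^n$. We regard $H_\infty:=\prod_{v\mid\infty}H_v$ as a function on $k_\infty^n$. The \emph{denominator} of $\alpha\in k^n$ is the ideal $\den\alpha:=\{b\in\O_k: b\alpha\in\O_k^n\}$. Thus $\alpha\in(Q^{-1})^n$ if and only if $\den\alpha\mid Q$.

\begin{lemma}\label{lem:finite}
Let $v$ correspond to the prime ideal $P$, let $x\in k_v^n$, and define $j\geq 0$ by $\max\{1,\|x\|_v\}^{d_v}=\N P^j$. Then $H_v(x)=\N P^j/u(P^j)$. Consequently, for $\alpha\in k^n$,
\[
H(\theta\alpha)^d=\frac{\N(\den\alpha)\,H_\infty(\alpha)}{u(B)},\qquad\text{where }B=(\den\alpha,D).
\]
\end{lemma}

\begin{proof}
Let $w\mid v$ correspond to the prime $\fP$ of $\O_K$, and let $a,t\geq 0$ be the orders of $P^j\O_K$ and $\theta$ at $\fP$. Then
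\[
\max\{1,|\theta|_w\|x\|_v\}^{d_w}=\N_K\fP^{\max\{0,a-t\}}=\N_K\fP^{a-\min\{a,t\}}.
\]
Multiplying over $w\mid v$ gives the first claim. For $x=\alpha$, the number $j$ is the order of $\den\alpha$ at $P$. The second claim follows because $u$ is multiplicative, and because $D\O_K\subseteq\D$ implies $u(Q)=u((Q,D))$ for every $Q$.
\end{proof}

\begin{lemma}\label{lem:infinite}
The function $H_\infty$ has the following properties.
\begin{enumerate}[(i)]
\item $|\log H_\infty(x)-\log H_\infty(y)|\ll|x-y|$ for all $x,y\in k_\infty^n$.
\item $H_\infty^{-\sigma}$ is integrable for every $\sigma>n$.
\item $\int_{k_\infty^n}H_\infty(x)^{-(n+1)}\,dx=(n+1)^{r+s}(2^r\pi^s)^nV$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $t\mapsto\log\max\{1,t\}$ is Lipschitz on $[0,\infty)$. Part (ii) holds because $H_v(x)\gg\max\{1,\|x\|_v\}^{d_v}$ and $k_v^n$ has real dimension $nd_v$.

For (iii), let $b_v=2$ if $v$ is real and $b_v=\pi$ if $v$ is complex, so that the set $|z_0|_v^{d_v}<t$ in $k_v$ has volume $b_vt$. The substitution $z=z_0x$ has Jacobian $|z_0|_v^{nd_v}$, and it turns the inequality defining $V_v$ into $|z_0|_v^{d_v}<1/H_v(x)$. Hence
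\begin{equation}\label{eq:Vv}
V_v=b_v\int_{k_v^n}\int_0^{1/H_v(x)}t^n\,dt\,dx=\frac{b_v}{n+1}\int_{k_v^n}H_v(x)^{-(n+1)}\,dx.
\end{equation}
Now multiply over $v\mid\infty$.
\end{proof}

\section{Preliminaries on lattices and ideals}\label{sec:prelim}
A fractional ideal $A$ of $k$ is a lattice in $k_\infty$ of determinant $\delta\,\N A$, where $\delta:=2^{-s}\sqrt{|\Delta_k|}$.

\begin{lemma}\label{lem:cell}
For every fractional ideal $A$, the lattice $A^n\subseteq k_\infty^n$ has a measurable fundamental domain all of whose points have length $\ll\N A^{1/d}$.
\end{lemma}

\begin{proof}
Minkowski's convex body theorem gives a nonzero $\beta\in A$ with $|\beta|\ll\N A^{1/d}$. For $x\in k_\infty^n$, choose $\omega\in\O_k^n$ with $|\beta^{-1}x-\omega|\ll 1$. Then $\beta\omega\in A^n$ and $|x-\beta\omega|\ll\N A^{1/d}$. So we can take the set of points whose nearest lattice point is $0$, breaking ties lexicographically.
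\end{proof}

The ideal theorem of Dedekind and Weber (see \cite[Chapter VI, Theorem 3]{Lang} or \cite[Theorems 39 and 40]{Marcus}) states that, for $t\geq 1$,
\begin{equation}\label{eq:ideals}
|\{Q:\N Q\leq t\}|=\kappa t+O(t^{1-1/d}),\qquad\text{where }\kappa:=\frac{2^r(2\pi)^sh_kR_k}{w_k\sqrt{|\Delta_k|}}.
\end{equation}
This remains true, trivially, for $0<t<1$. We need to know that it survives a small perturbation of the norms.

\begin{lemma}\label{lem:perturb}
Fix an ideal $C$ and a number $c_0\geq 0$. Suppose that to each ideal $Q$ is attached a number $m_Q>0$ with $|\log(m_Q/\N Q)|\leq c_0\,\N Q^{-1/d}$. Then, for all $t>0$,
\[
\sum_{C\mid Q,\ m_Q\leq t}\N Q^n=\frac{\kappa\,t^{n+1}}{(n+1)\N C}+O\big(\min\{t^{n+1},t^{n+1-1/d}\}\big).
\]
The implied constant depends on the $m_Q$ only through $c_0$.
\end{lemma}

\begin{proof}
Let $\Sigma(t)$ denote the sum in the case $m_Q=\N Q$. By \eqref{eq:ideals}, there are $\kappa t/\N C+O(t^{1-1/d})$ multiples of $C$ of norm at most $t$. Partial summation gives the claim for $\Sigma(t)$ if $t\geq 1$, and for $t<1$ it holds because $\Sigma(t)=0$.

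In general we have $m_Q\asymp\N Q$. So the sum is at most $\Sigma(O(t))\ll t^{n+1}$, which settles the case of bounded $t$. Moreover, $m_Q-\N Q\ll\N Q^{1-1/d}$. Hence there is a constant $c_1$ such that $|m_Q-\N Q|\leq c_1t^{1-1/d}$ whenever one of $m_Q$, $\N Q$ is at most $t$. The sum therefore lies between $\Sigma(t-c_1t^{1-1/d})$ and $\Sigma(t+c_1t^{1-1/d})$, and for large $t$ both have the required form.
\end{proof}

\section{The basic counting result}\label{sec:count}
We first count points together with a multiple of their denominator. For an ideal $C$, let $Z_C(Y)$ be the number of pairs $(Q,\alpha)$ with
\[
C\mid Q,\qquad\alpha\in(Q^{-1})^n,\qquad\N Q\,H_\infty(\alpha)\leq Y.
\]
By Lemma \ref{lem:infinite}(iii) and \eqref{eq:S}, we have
\begin{equation}\label{eq:c}
c:=\frac{\kappa}{(n+1)\delta^n}\int_{k_\infty^n}H_\infty(x)^{-(n+1)}\,dx=\zeta_k(n+1)S_k(n)V.
\end{equation}

\begin{proposition}\label{prop:count}
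For fixed $C$ and all $Y\geq 1$,
\[
Z_C(Y)=\frac{c}{\N C}\,Y^{n+1}+O(Y^{n+1-1/d}).
\]
\end{proposition}

\begin{proof}
Suppose first that $d\geq 2$. For each $Q$, tile $k_\infty^n$ by the translates of the domain given by Lemma \ref{lem:cell} for $A=Q^{-1}$, and let $x_Q\in(Q^{-1})^n$ be the lattice point whose tile contains $x$. Every tile has volume $(\delta/\N Q)^n$, so we have the exact formula
\begin{equation}\label{eq:exact}
Z_C(Y)=\delta^{-n}\int_{k_\infty^n}\ \sum_{\substack{C\mid Q\\ \N Q\,H_\infty(x_Q)\leq Y}}\N Q^n\ dx.
\end{equation}
Given $x$, put $t:=Y/H_\infty(x)$ and $m_Q:=\N Q\,H_\infty(x_Q)/H_\infty(x)$. The inequality under the sum then reads $m_Q\leq t$. Since $|x-x_Q|\ll\N Q^{-1/d}$, Lemma \ref{lem:infinite}(i) shows that Lemma \ref{lem:perturb} applies, with $c_0$ independent of $x$. The integrand in \eqref{eq:exact} is therefore
\[
\frac{\kappa\,Y^{n+1}}{(n+1)\N C}\,H_\infty(x)^{-(n+1)}+O\big(Y^{n+1-1/d}H_\infty(x)^{-(n+1-1/d)}\big).
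\]
As $n+1-1/d>n$, the error is integrable by Lemma \ref{lem:infinite}(ii), and the claim follows.

If $d=1$ we can count directly. Write $Q=b\Z$ with $b>0$, and $\alpha=a/b$ with $a\in\Z^n$. The inequality becomes
\[
bH_\infty(a/b)=\prod_{w\mid\infty}\max\{b,|\theta|_w\|a\|_\infty\}^{d_w/e}\leq Y,
\]
and it forces $b\leq Y$. For real $b\in(0,Y]$, its solutions $a\in\R^n$ form a cube, whose side $\ell(b)\ll Y$ is non-increasing in $b$. This cube contains $\ell(b)^n+O(Y^{n-1})$ integer points. Summing over the multiples $b$ of $\N C$, and using monotonicity to compare with the integral, we get
\[
Z_C(Y)=\frac{1}{\N C}\int_0^Y\ell(b)^n\,db+O(Y^n).
\]
The substitution $a=bx$ turns the integral into $\int_{\R^n}\int_0^{Y/H_\infty(x)}b^n\,db\,dx$. This equals $cY^{n+1}$, because $\kappa=\delta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
For an ideal $M$, let $N_M(Y)$ be the number of $\alpha\in k^n$ with $M\mid\den\alpha$ and $\N(\den\alpha)H_\infty(\alpha)\leq Y$.

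\begin{lemma}\label{lem:NM}
For fixed $M$ and all $Y\geq 1$,
\[
N_M(Y)=\rho(M)VS_k(n)Y^{n+1}+O\big(Y^{n+1-1/d}\fL(Y)\big).
\]
\end{lemma}

\begin{proof}
Given $\alpha$ and an ideal $I$, the sum of $\mu(E)$ over the factorizations $I=EQ$ with $\den\alpha\mid Q$ is $1$ if $\den\alpha=I$, and $0$ otherwise. We add this up over all $\alpha$ and $I$ with $M\mid I$ and $\N I\,H_\infty(\alpha)\leq Y$. Since $M\mid EQ$ is equivalent to $M(M,E)^{-1}\mid Q$, we obtain
\[
N_M(Y)=\sum_{\N E\leq Y}\mu(E)\,Z_{M(M,E)^{-1}}(Y/\N E).
\]
Now insert Proposition \ref{prop:count}, which is needed only for the finitely many $C\mid M$. The errors add up to
\[
\ll Y^{n+1-1/d}\sum_{\N E\leq Y}\N E^{-(n+1-1/d)}\ll Y^{n+1-1/d}\fL(Y).
\]
Extending the sum of the main terms to all $E$ costs $O(Y^{n+1}\sum_{\N E>Y}\N E^{-n-1})=O(Y)$. The extended sum is $cY^{n+1}$ times
\[
\sum_E\frac{\mu(E)\N(M,E)}{\N M\,\N E^{n+1}}
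=\frac{1}{\N M}\prod_{P\mid M}(1-\N P^{-n})\prod_{P\nmid M}(1-\N P^{-n-1})
=\frac{\rho(M)}{\zeta_k(n+1)}.
\]
In view of \eqref{eq:c}, this proves the lemma.
\end{proof}

We sort the points $\alpha$ by the ideal $B=(\den\alpha,D)$. By Lemma \ref{lem:finite}, the condition $H(\theta\alpha)\leq X$ means that $\N(\den\alpha)H_\infty(\alpha)\leq u(B)X^d$. For $B\mid D$ and any ideal $Q$, we have
\begin{equation}\label{eq:sieve}
\sum_{A\mid B^{-1}D,\ AB\mid Q}\mu(A)=
\begin{cases}1&\text{if }(Q,D)=B,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Taking $Q=\den\alpha$ gives
\[
N(\theta k^n,X)=\sum_{B\mid D}\ \sum_{A\mid B^{-1}D}\mu(A)\,N_{AB}\big(u(B)X^d\big).
\]
This is a fixed finite sum. Applying Lemma \ref{lem:NM} to each term yields the constant \eqref{eq:g} and the error term of Theorem \ref{thm:main}. \qed

\section{Product representation and proof of Theorem \ref{thm:bound}}\label{sec:bound}
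At finite places we give $\O_v^n$ measure $1$, where $\O_v$ is the valuation ring of $k_v$. For any place $v$ and any $t>0$ put
\[
J_v(t):=\int_{k_v^n}\max\{1,t\|x\|_v\}^{-(n+1)d_v}\,dx,\qquad
g_v:=\frac{1}{J_v(1)}\int_{k_v^n}H_v(x)^{-(n+1)}\,dx>0.
\]
Suppose that $v$ corresponds to $P$. Write $q:=\N P$ and $\eta:=(1-q^{-n})/(q-1)$, and let $j(x)$ be the number $j$ from Lemma \ref{lem:finite}. For $i\geq 1$, the set $j(x)=i$ has measure $q^{in}(1-q^{-n})$. Summing a geometric series, we find that
\begin{equation}\label{eq:shell}
\int_{j(x)\geq i}q^{-(n+1)j(x)}\,dx=\eta q^{1-i}\quad(i\geq 1),\qquad
J_v(1)=1+\eta=\frac{1-q^{-n-1}}{1-q^{-1}}.
\end{equation}
The following is an integral form of the product representation in \cite[Section 2]{FW}.

\begin{proposition}\label{prop:product}
We have $g_k(\theta,n)=\prod_vg_v$, and $g_v=1$ for all finite $v\nmid D$.
\end{proposition}

\begin{proof}
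The second claim follows from Lemma \ref{lem:finite}. Comparing \eqref{eq:Vv} for $\theta$ and for $1$ gives $g_v=V_v/b_v^{n+1}$ for $v\mid\infty$, and so $\prod_{v\mid\infty}g_v=V$.

For $v\mid D$, choose $x_v\in k_v^n$ independently at random with density $q^{-(n+1)j(x)}/J_v(1)$, and put $Q:=\prod_{v\mid D}P^{j(x_v)}$. By \eqref{eq:shell}, the event $P^i\mid Q$ has probability $\eta q^{1-i}/(1+\eta)=\rho(P^i)$ for $i\geq 1$. Hence each $M\mid D$ divides $Q$ with probability $\rho(M)$. By \eqref{eq:sieve}, the double sum in \eqref{eq:g} is thus the expectation of $u((Q,D))^{n+1}=u(Q)^{n+1}$. By Lemma \ref{lem:finite}, this expectation is $\prod_{v\mid D}g_v$.
\end{proof}

\begin{lemma}\label{lem:convex}
We have $t^{nd_v}J_v(t)\leq J_v(1)$, with equality exactly for $t\in|k_v^*|_v$.
\end{lemma}

\begin{proof}
A linear substitution shows that the left-hand side is unchanged when $t$ is multiplied by an element of $|k_v^*|_v$. This settles the Archimedean case, and for finite $v$ it lets us assume that $t^{d_v}=q^{-y}$ with $0\leq y\leq 1$. Then \eqref{eq:shell} gives
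\[
t^{nd_v}J_v(t)=q^{-ny}\big(1+\eta q^{(n+1)y}\big)=q^{-ny}+\eta q^y.
\]
This function of $y$ is strictly convex, and it equals $J_v(1)$ at both $y=0$ and $y=1$.
\end{proof}

We can now prove Theorem \ref{thm:bound}. The weights $\lambda_w:=d_w/(ed_v)$, for $w\mid v$, add up to $1$. H\"older's inequality and Lemma \ref{lem:convex} give
\[
g_v\leq\prod_{w\mid v}\left(\frac{J_v(|\theta|_w)}{J_v(1)}\right)^{\lambda_w}\leq\prod_{w\mid v}|\theta|_w^{-nd_w/e}.
\]
Proposition \ref{prop:product} and the product formula now yield $0<g_k(\theta,n)\leq 1$, with equality if and only if both inequalities above are equalities for every $v$. The first is an equality precisely when the functions $\max\{1,|\theta|_w\|x\|_v\}$ are proportional. Looking at small and at large $x$, we see that this means that the $|\theta|_w$ coincide. The second is an equality precisely when all $|\theta|_w$ lie in $|k_v^*|_v$. \qed

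\section{Proof of Theorem \ref{thm:general}}\label{sec:general}
Here implied constants may depend on the $F_v$. Let $T$ be a finite set of places containing the Archimedean ones and all $v$ with $F_v\neq\|\cdot\|_v$. We treat all places of $T$ as we treated the Archimedean ones before.

The spheres $\|z\|_v=1$ are compact. Hence $F_v\asymp\|\cdot\|_v$, and there is an ideal $G$, whose prime divisors correspond to the finite places in $T$, with the following property: for $v\mid G$ and $\|z\|_v\geq 1$, the value $F_v(z)$ depends only on $z$ modulo $(G\O_v)^{n+1}$. Since $H_F$ is comparable to the Weil height, Theorem \ref{thm:main} with $\theta=1$ in lower dimensions shows that the points with $z_0=0$ contribute $O(X^{dn})$. The other points have the form $(1:\alpha)$, and
\[
H_F(1:\alpha)^d=\N(\den'\alpha)\,H_T(\alpha),\qquad H_T(x):=\prod_{v\in T}F_v(1,x_v)^{d_v},
\]
where $\den'\alpha$ is the part of $\den\alpha$ coprime to $G$. On $k_T^n:=\prod_{v\in T}k_v^n$ we have $H_T\gg 1$, the function $\log H_T$ is Lipschitz in the Archimedean variables, and $H_T^{-\sigma}$ is integrable for $\sigma>n$.

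Let $Z(Y)$ be the number of pairs $(Q,\alpha)$ with $Q$ coprime to $G$, $\den'\alpha\mid Q$ and $\N Q\,H_T(\alpha)\leq Y$. Put
\[
\kappa':=\kappa\prod_{P\mid G}(1-\N P^{-1}),\qquad c':=\frac{\kappa'}{(n+1)\delta^n}\int_{k_T^n}H_T(x)^{-(n+1)}\,dx.
\]

\begin{lemma}\label{lem:Z}
For all $Y>0$ we have $Z(Y)=c'Y^{n+1}+O(Y^{n+1-1/d})$.
\end{lemma}

\begin{proof}
For $Q$ coprime to $G$, the $\alpha$ with $\den'\alpha\mid Q$ form a subgroup of $k_T^n$. By the Chinese remainder theorem, an element of this group moves any given point into $k_\infty^n\times\prod_{v\mid G}(G\O_v)^n$, and this element is unique modulo $(GQ^{-1})^n$. So the domain of Lemma \ref{lem:cell} for $A=GQ^{-1}$, multiplied by $\prod_{v\mid G}(G\O_v)^n$, is a fundamental domain for the group. It has measure $(\delta/\N Q)^n$, and $\log H_T$ varies by $O(\N Q^{-1/d})$ on each of its translates. Defining $x_Q$ by this tiling, we have as in \eqref{eq:exact}
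\[
Z(Y)=\delta^{-n}\int_{k_T^n}\ \sum_{\substack{(Q,G)=\O_k\\ \N Q\,H_T(x_Q)\leq Y}}\N Q^n\ dx.
\]
Put $t:=Y/H_T(x)$. Let $m_Q:=\N Q\,H_T(x_Q)/H_T(x)$ for $Q$ coprime to $G$, and $m_Q:=\N Q$ for the other $Q$. Multiplying the formula of Lemma \ref{lem:perturb} by $\mu(C)$ and summing over $C\mid G$ shows that the integrand is
\[
\frac{\kappa'\,t^{n+1}}{n+1}+O\big(\min\{t^{n+1},t^{n+1-1/d}\}\big).
\]
Integration proves the lemma for $d\geq 2$. For $d=1$ it gives $Z(Y)\ll Y^{n+1}$, which suffices for $Y\leq 1$, and dominated convergence gives $Z(Y)\sim c'Y^{n+1}$ as $Y\to\infty$.

To obtain the error term for $d=1$ and $Y\geq 1$, regard $G$ as a positive integer and write $Q=b\Z$ with $b>0$. Let $m\geq 1$ be minimal with $z:=mb(1,\alpha)\in\Z^{n+1}$. This sets up a bijection between the pairs $(Q,\alpha)$, of any height, and the $z\in\Z^{n+1}$ with $z_0>0$ and $\gcd(z_0,\ldots,z_n,G)=1$. Under it, $bH_T(\alpha)=\prod_{v\in T}F_v(z)$, and the non-Archimedean factors of this product depend only on $z$ modulo $G$. In each of the admissible residue classes we are therefore counting the points of a set $\{z_0>0,\ F_\infty(z)\leq\lambda Y\}$, with $\lambda>0$ fixed. As $F_\infty$ is Lipschitz, a cube of side $G$ that meets both this set and its complement lies in
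\[
\{F_\infty(z)=\lambda Y+O(1)\}\cup\{|z_0|\ll 1,\ |z|\ll Y\}.
\]
By homogeneity this union has volume $O(Y^n)$. Hence $Z(Y)=c''Y^{n+1}+O(Y^n)$ for some constant $c''$, and necessarily $c''=c'$.
\end{proof}

By M\"obius inversion, the number of $\alpha$ with $H_F(1:\alpha)\leq X$ is $\sum_E\mu(E)Z(X^d/\N E)$, where $E$ runs over the ideals coprime to $G$ with $\N E\ll X^d$. Inserting Lemma \ref{lem:Z} and estimating as in Lemma \ref{lem:NM}, we get
\[
\frac{c'X^{d(n+1)}}{\zeta_k(n+1)}\prod_{P\mid G}(1-\N P^{-n-1})^{-1}+O\big(X^{d(n+1)-1}\fL(X)\big).
\]
By the formula for $J_v(1)$ in \eqref{eq:shell}, and by \eqref{eq:c} with $\theta=1$, the coefficient of $X^{d(n+1)}$ equals $S_k(n)\prod_{v\in T}g_v(F)$. Since $g_v(F)=1$ for $v\notin T$, Theorem \ref{thm:general} follows. \qed

\begin{thebibliography}{Ang14}

\bibitem[Ang14]{Ange}
T.~Ange, \emph{Le th\'eor\`eme de Schanuel dans les fibr\'es ad\'eliques hermitiens}, Manuscripta Math. \textbf{144} (2014).

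\bibitem[Bar15]{Barroero}
F.~Barroero, \emph{Algebraic $S$-integers of fixed degree and bounded height}, Acta Arith. \textbf{167} (2015), 67--90.

\bibitem[CT00]{CLT}
A.~Chambert-Loir and Yu.~Tschinkel, \emph{Points of bounded height on equivariant compactifications of vector groups, I}, Compositio Math. \textbf{124} (2000), 65--93.

\bibitem[Eve84]{Evertse}
J.-H.~Evertse, \emph{On equations in $S$-units and the Thue--Mahler equation}, Invent. Math. \textbf{75} (1984), 561--584.

\bibitem[FW16]{FW}
C.~Frei and M.~Widmer, \emph{Schanuel's theorem for heights defined via extension fields}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{15} (2016), 355--398. We use the numbering of arXiv:1208.4786.

\bibitem[Lan94]{Lang}
S.~Lang, \emph{Algebraic Number Theory}, 2nd ed., Springer, 1994.

\bibitem[LM04]{LM}
T.~Loher and D.~W.~Masser, \emph{Uniformly counting points of bounded height}, Acta Arith. \textbf{113} (2004), 277--297.

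\bibitem[Mar18]{Marcus}
D.~A.~Marcus, \emph{Number Fields}, 2nd ed., Springer, 2018.

\bibitem[MV07]{MV}
D.~W.~Masser and J.~D.~Vaaler, \emph{Counting algebraic numbers with large height II}, Trans. Amer. Math. Soc. \textbf{359} (2007), 427--445.

\bibitem[Ole24]{Olechnowicz}
M.~Olechnowicz, \emph{Heights and morphisms in number fields}, arXiv:2411.13522.

\bibitem[Pey95]{Peyre}
E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995), 101--218.

\bibitem[Phi22]{Phillips}
T.~Phillips, \emph{Average analytic ranks of elliptic curves over number fields}, arXiv:2205.09527.

\bibitem[Sch79]{Schanuel}
S.~H.~Schanuel, \emph{Heights in number fields}, Bull. Soc. Math. France \textbf{107} (1979), 433--449.

\bibitem[Sch91]{Schmidt}
W.~M.~Schmidt, \emph{Diophantine Approximations and Diophantine Equations}, Lecture Notes in Math. 1467, Springer, 1991.

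\bibitem[Siu24]{Siu}
H.~C.~Siu, \emph{On the number of quadratic polynomials with a given portrait}, arXiv:2409.18074.

\bibitem[Wid10]{Widmer}
M.~Widmer, \emph{Counting primitive points of bounded height}, Trans. Amer. Math. Soc. \textbf{362} (2010), 4793--4829.

\end{thebibliography}

\end{document}
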